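\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cJ}{\mathcal J}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathfrak m}\newcommand{\fa}{\mathfrak a}\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}\newcommand{\fr}{\mathfrak r}\newcommand{\ft}{\mathfrak t}
\newcommand{\rb}{\bar\rho}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\newtheorem{theoremA}{Theorem}\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
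\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The exact level of a two-dimensional pseudorepresentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conti, Lang and Medvedovsky showed, for odd $p$ and under a residual regularity
hypothesis, that the image of a strongly irreducible two-dimensional
pseudorepresentation over a local pro-$p$ domain contains some congruence subgroup over
the adjoint trace ring. We determine which one, over every local pro-$p$ ring and for every
residual representation. For odd $p$ the answer is an equality of groups. For $p=2$ and a
$2$-finite group it holds up to a power of $2$, and this power cannot be bounded uniformly.
A separate theorem in characteristic $2$ completes a necessary and sufficient criterion for
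fullness at all primes.
\end{abstract}
\maketitle

A big-image theorem usually says that a compact group of matrices contains a congruence
subgroup of unspecified level. The level is worth knowing: for a family of modular forms it
should record where, and to what order, the family becomes reducible, dihedral or finite.
In this article we compute it for two-dimensional representations of profinite groups.

For odd $p$ the computation combines Pink's method with one linear identity, which makes the
Lie algebra of the whole image a module over the adjoint trace ring. Most of our effort goes
into $p=2$, where Pink's method is unavailable. There we use the fact that in
characteristic $2$ conjugacy classes, taken modulo scalars, are affine spaces.

\section{Introduction}

\subsection{The question}
Let $p$ be any prime, $A$ a local pro-$p$ ring with maximal ideal $\m$, and
$(t,d)\colon\Pi\to A$ a continuous two-dimensional pseudorepresentation of a profinite
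group. It is carried by a representation $\rho\colon\Pi\to R^\times$ with values in a
Cayley--Hamilton algebra (Section~\ref{CH}); the reader may think of $R=M_2(A)$. Put
$G=\rho(\Pi)$, and let $\rb$ be the semisimple residual representation over
$\overline\F_p$. The \emph{adjoint trace ring} $A_0$ is the closed subring of $A$ generated
by the elements
\[ \tau(g)=t(g)^2/d(g),\qquad g\in G. \]

When $A$ is a domain with fraction field $K$, we say that $(t,d)$ is \emph{a priori small}
if the semisimple representation over $\overline K$ that carries it is reducible on a
subgroup of finite index. It is \emph{$A_0$-full} if a conjugate of the image contains
$\ker(\SL_2(A_0)\to\SL_2(A_0/\fa))$ for some ideal $\fa\neq0$. Finally, $\rb$ is
\emph{regular} if some $\rb(g)$ has an eigenvalue ratio other than $\pm1$ in the residue
field of $A_0$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 10.1]{CLM}}]\label{CLMthm}
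Let $p$ be odd, $A$ a domain and $\Pi$ $p$-finite. Suppose that $\rb$ is regular and, if it
is octahedral, good in the sense of \cite{CLM}. If $(t,d)$ is not a priori small, then it is
$A_0$-full.
\end{theorem}

We want to know the level, and we want no hypotheses. For this we need a canonical order in
which to take congruence subgroups. Let
\begin{itemize}
\item $H$ be the closed subgroup of $R^\times$ generated by the $g^2/d(g)$ for $g\in G$;
\item $\cO$ be the closed additive span of $H$, the \emph{adjoint order};
\item $\cJ$ be the closed two-sided ideal of $\cO$ generated by all $ab-ba$.
\end{itemize}
None of these changes under twisting. The ring $\cO$ contains $A_0$, since
$h+h^{-1}=\tau(g)-2$ for $h=g^2/d(g)$. For a closed two-sided ideal $\cI$ of $\cO$, put
\[ \Gamma(\cI)=\{u\in1+\cI: d(u)=1\}. \]
The closed derived group $H'$ lies in $G$, because $H\subseteq A^\times G$. It also lies in
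$\Gamma(\cJ)$. How much of $\Gamma(\cJ)$ does it fill?

\subsection{History}
Pink \cite{Pin93} described the derived group of a closed pro-$p$ subgroup of $\SL_2(A)$,
for odd $p$, by means of a Lie algebra. Bella\"iche \cite{Bel19} extended this to
generalized matrix algebras. For multiplicity-free $\rb$ he found the shape of the Lie
algebra after an extension of scalars, and he deduced a first version of
Theorem~\ref{CLMthm}. For families of modular forms, Hida \cite{Hid15} bounded the level by
$p$-adic $L$-functions, and Conti, Iovita and Tilouine \cite{CIT16} compared the prime
divisors of a Lie-theoretic level with those of a congruence ideal.

Less is known for $p=2$. Pink \cite{Pin98} treats compact groups over local fields in every
characteristic, and Lombardo \cite{Lom} gives explicit bounds for open subgroups of
$\SL_2(\Z_2)^n$. In higher Krull dimension the closest work concerns pro-$p$ identities of
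$2\times2$ matrices. Such identities were found by Zubkov \cite{Zub87} for odd $p$, by
Ben-Ezra and Zelmanov \cite{BZ} in characteristic $2$, and by Lubotzky and Shusterman
\cite{LS} in general.

\subsection{Main theorems}
For odd $p$, call $\rb$ \emph{exceptional} if its projective image is $A_4$, $S_4$, $A_5$
or $S_5$; the last occurs only for $p=5$. Let $\m_0$ be the maximal ideal of $A_0$. In the
next two statements $A$ need not be noetherian or reduced, $\Pi$ need not be $p$-finite,
and $\rb$ need not be multiplicity free.

\begin{theoremA}[Exact image]\label{A}
Let $p$ be odd.
\begin{enumerate}
\item If $\rb$ is not exceptional, then $H'=\Gamma(\cJ)$.
\item If $\rb$ is exceptional, then $\cO\cong M_2(A_0)$. Let $N=H\cap\Gamma(\m_0\cO)$, and
let $\fe$ be the closed ideal of $A_0$ generated by the $t(hn)-t(h)$ for $h\in H$ and
$n\in N$. Then $N=\Gamma(\fe\cO)\subseteq H'$.
\end{enumerate}
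\end{theoremA}

Thus $H$ is the full preimage, among the elements of $\cO$ of norm one, of an abelian group
in case (1) and of a finite group in case (2). For pro-$p$ subgroups of $\SL_2(A)$, part (1)
restates \cite[Theorem 2.7]{Pin93}. For large residual image it is essentially
\cite[Theorem C]{CLM}.

Let $\fd$ be the closed ideal of $A_0$ generated by the $t(abc)-t(acb)$ for $a,b,c\in H$.

\begin{corollaryA}[Exact level]\label{B}
Let $p$ be odd and $\rb$ not exceptional. Then $\Gamma(\fd\cO)\subseteq H'$. If the
projective image of $\rb$ has an element of order greater than $2$, then a closed ideal
$\fa$ of $A_0$ satisfies $\Gamma(\fa\cO)\subseteq H'$ if and only if $\fa\subseteq\fd$.
\end{corollaryA}

For instance, if $\cO$ is a generalized matrix algebra
$\left(\begin{smallmatrix}A_0&B\\C&A_0\end{smallmatrix}\right)$, then
$\cJ=\left(\begin{smallmatrix}BC&B\\C&BC\end{smallmatrix}\right)$, and $\fd=BC$ is the
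reducibility ideal of $H$.

Now let $p=2$. If $\Pi$ is $2$-finite, call a maximal ideal $P$ of $A_0[1/2]$
\emph{exceptional} if $H$ has finite nonabelian image in $\cO[1/2]/P\cO[1/2]$. These are the
finitely many points at which the projective image of $G$ becomes $A_4$, $S_4$ or $A_5$.
For $p=2$ we write $\fe$ for the intersection of their preimages in $A_0$, so that
$\fe=A_0$ if there are none.

\begin{theoremA}[The prime $2$]\label{C}
Let $p=2$.
\begin{enumerate}
\item If $\Pi$ is $2$-finite, then for every large $m$ there is an integer $k$ such that
\[ \Gamma(2^k\fe\cJ)\subseteq H'\cap\Gamma(2^m\cO)\subseteq\Gamma(\fe\cJ). \]
\item There is an absolute constant $k_0\geq2$ with the following property. Let $\Pi$ be
any profinite group, and suppose that $\rb$ is scalar. Then the closed additive span $M$ of
the elements $(g^2h^2-h^2g^2)/d(gh)$, for $g,h\in G$, is an $A_0$-module, and
$\exp(2^{k_0}X)\in H'$ for all $X\in M$.
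\item For every $k$ there is an example with $A$ a domain of characteristic zero, $\Pi$
$2$-finite, $\rb$ regular and $\fe=A_0$, in which $\Gamma(2^k\cJ)\not\subseteq G$.
\end{enumerate}
\end{theoremA}

So Theorem~\ref{A} is false at $2$, but for $2$-finite groups the only losses are the
exceptional points and a power of $2$. We do not compute $k$ or $k_0$. When $2A=0$,
Theorem~\ref{C} gives no information, and the image may contain no congruence subgroup of
$\cO$ at all (Example~\ref{mixed}). We do not determine the image exactly in that case, but
we have the following substitute.

\begin{theoremA}[Characteristic $2$; see Theorem~\ref{orbit}]\label{D}
Suppose that $2A=0$. Let $c\in G$ with $\delta=\tau(c)\in\m$, and let $\cM\subseteq R/A$ be
the closed additive span of the $gcg^{-1}-c$ for $g\in G$. Then $\cM$ is an $A_0$-module,
and the image in $R/A$ of the conjugacy class of $c$ lies between $c+\delta^2\cM$ and
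$c+\cM$.
\end{theoremA}

Together these results identify the exact hypothesis needed in Theorem~\ref{CLMthm}.

\begin{corollaryA}[Fullness criterion]\label{E}
Let $p$ be any prime, let $A$ be a domain, and suppose that $(t,d)$ is not a priori small.
If $p=2$ and $A$ has characteristic zero, suppose that $\Pi$ is $2$-finite. Then $(t,d)$ is
$A_0$-full if and only if some element of $G$ has an eigenvalue ratio other than $\pm1$ in
the fraction field $K_0$ of $A_0$.
\end{corollaryA}

By Hensel's lemma the condition holds whenever $\rb$ is regular.

\subsection{Structure of the paper}
Section~\ref{order} collects the algebra we need. Section~\ref{odd} treats odd primes.
Section~\ref{char2} proves Theorem~\ref{D} and deduces that groups in characteristic $2$
have few $2$-adic analytic quotients. Section~\ref{two} uses this to produce enough elements
of $H'$ that are trivial modulo $2$, where logarithms become available.
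Section~\ref{fullness} proves Corollary~\ref{E}, and Section~\ref{optimal} contains the
counterexamples.

\subsection{Notation}
We write $[a,b]=ab-ba$ and $(a,b)=aba^{-1}b^{-1}$. A superscript $0$ denotes the elements of
trace zero. Products and brackets of additive groups are additive spans, closed when the
ambient ring is profinite. A profinite group is \emph{$p$-finite} if each of its open
subgroups has finitely many continuous homomorphisms to $\F_p$. An \emph{analytic} group is
a compact $2$-adic analytic group. This class is closed under closed subgroups, quotients
and extensions, and its pro-$2$ members embed continuously in some $\GL_e(\Z_2)$
\cite[Theorem 7.19 and Chapters 8--9]{DDMS}.

\section{The adjoint order}\label{order}

In this section we construct an $A_0$-Lie algebra from the whole of $G$. Passing to the
group generated by squares is the device used to define the invariant quaternion algebra of
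a Kleinian group \cite[Chapter 3]{MR03}.

\subsection{Cayley--Hamilton algebras}\label{CH}
A \emph{Cayley--Hamilton algebra} is here a profinite ring $R$, containing $A$ as a closed
central subring, with a continuous $A$-linear anti-involution $a\mapsto\bar a$ such that
$t(a)=a+\bar a$ and $d(a)=a\bar a$ lie in $A$. Our theorems hold for every closed subgroup
$G$ of every such $R^\times$. Note that $R$ is an inverse limit of finite algebras of the
same kind.

A pseudorepresentation extends to $A[[\Pi]]$, and the quotient by its kernel is such an
algebra \cite[Section 1]{Che14}. (The map $A\to R$ is injective if $p$ is odd or $A$ is
reduced; otherwise replace $A$ by its image.) If $A$ is a domain and $(t,d)$ is absolutely
irreducible over $K$, this quotient embeds in $M_2(\overline K)$.

The definition gives
\begin{equation}\label{ch}
a^2=t(a)a-d(a),\qquad ab+ba=t(a)b+t(b)a+t(ab)-t(a)t(b).
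\end{equation}
Given $g,h$ of norm one, we always write $x=t(g)$, $y=t(h)$ and $z=t(gh)$. The elements
$1,g,h,gh$ multiply according to a table with coefficients in $\Z[x,y,z]$. Over any
$\Z[x,y,z]$-algebra this table defines the \emph{generic algebra}, which is free of rank
four. We have $[g,h]g^{-1}=g[g,h]$, and likewise for $h$. We also have the Fricke identities
\begin{equation}\label{fricke}
\Delta:=[g,h]^2=x^2+y^2+z^2-xyz-4,\qquad t\big((g^2,h^2)\big)=2+x^2y^2\Delta.
\end{equation}

\subsection{A module over the adjoint trace ring}
Let $\theta(g)\in R/A$ be the common class of $t(g)g/d(g)$ and $g^2/d(g)$. Let $\cL$ be the
closed additive span of $\theta(G)$.

\begin{lemma}\label{key}
For $g,h\in R^\times$ we have
\begin{align}
\Ad g-\Ad g^{-1}&=\ad\theta(g),\label{Adad}\\
\tau(g)\theta(h)&=\theta(h)+\theta(g^{-1}hg)+\theta(gh)-\theta(gh^{-1}).\label{module}
\end{align}
Hence $\cL$ is a Lie algebra over $A_0$, and $\ad\cL$ preserves every closed additive
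subgroup of $R$ that is stable under conjugation by $G$.
\end{lemma}

\begin{proof}
The first identity is $ga\bar g-\bar gag=t(g)[g,a]$. The second is unchanged by rescaling
$g$ and $h$, so after adjoining square roots we may assume $d(g)=d(h)=1$. Since
$gh^{-1}=yg-gh$ has trace $xy-z$,
\[ \theta(gh)-\theta(gh^{-1})=xy\,gh-y(xy-z)g. \]
Since $g^{-1}hg=x\,hg-ghg$ and $ghg=zg-h^{-1}\equiv zg+h$ modulo $A$,
\[ \theta(h)+\theta(g^{-1}hg)=xy\,hg-yz\,g. \]
By \eqref{ch} the sum of these is $x^2y\,h=\tau(g)\theta(h)$.
\end{proof}

\subsection{Inverting $2$}
Suppose that $p$ is odd, or else work in $R[1/2]$. Following Pink, put
$\Theta a=a-t(a)/2$, and use $\Theta$ to identify classes modulo scalars with elements of
trace zero. For $a,b$ of trace zero put $\la a,b\ra=t(ab)=ab+ba$, so that
$2ab=\la a,b\ra+[a,b]$. Direct expansion gives
\begin{align}
2\Theta(gh)&=t(h)\Theta g+t(g)\Theta h+[\Theta g,\Theta h],\label{prod}\\
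2\la\theta(g),\theta(h)\ra&=\tau(gh)-\tau(gh^{-1}),\qquad
2\la\theta(g),\theta(g)\ra=\tau(g)(\tau(g)-4).\label{pair}
\end{align}
Elements of trace zero satisfy
\begin{align}
[a,[b,c]]&=2\la a,b\ra c-2\la a,c\ra b,\label{i1}\\
\la a,[b,c]\ra u&=\la u,a\ra[b,c]+\la u,b\ra[c,a]+\la u,c\ra[a,b],\label{i2}\\
2\la a,a\ra[u,v]&=[a,[a,[u,v]]]+[[a,v],[a,u]].\label{i3}
\end{align}
For \eqref{i1}, move $a$ past $bc$. For \eqref{i2}, compute the anticommutator of $u$ with
the scalar $abc-cba=\frac12\la a,[b,c]\ra$ by moving $u$ past each factor. Identity
\eqref{i3}, whose polarization is used in \cite{Pin93}, follows by applying \eqref{i1} to
both terms on the right.

\begin{lemma}\label{alg}
Let $C\ni\frac12$ be a ring of scalars, and let $L$ be a $C$-Lie algebra of elements of
trace zero with $\la L,L\ra\subseteq C$, so that $V=C\oplus L$ is a ring. Put
$\fd=\la L,[L,L]\ra$. Let $\Lambda\subseteq L$ be a $\Z[1/2]$-submodule with
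$[L,\Lambda]\subseteq\Lambda$.
\begin{enumerate}
\item The ideal of $V$ generated by $\Lambda$ is $\la L,\Lambda\ra\oplus C\Lambda$. The
commutator ideal of $V$ is $\fd\oplus[L,L]$.
\item We have $\la\Lambda,\Lambda\ra[\Lambda,\Lambda]\subseteq[\Lambda,[\Lambda,\Lambda]]$,
$\la\Lambda,\Lambda\ra[L,L]\subseteq[\Lambda,\Lambda]$ and
$\la L,\Lambda\ra[L,L]\subseteq\Lambda$.
\item If $C$ is local and $\fd=C$, then $V$ is free of rank four, its reduction is a
quaternion algebra, $L=[L,L]$, and $\Lambda=\la L,\Lambda\ra L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identity \eqref{i1} gives $\la L,\Lambda\ra L\subseteq C\Lambda$, which proves (1).
Polarizing \eqref{i3} in $a$ proves (2). In (3), choose $a,b,c$ with $\la a,[b,c]\ra$ a
unit. By \eqref{i2}, the elements $[b,c],[c,a],[a,b]$ span $L$, and pairing with $a,b,c$
shows that they are a basis. The reduction of $V$ is therefore noncommutative and
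four-dimensional with nondegenerate trace form, hence central simple. Finally \eqref{i2}
gives $\Lambda\subseteq\la L,\Lambda\ra L$, and (2) gives the reverse inclusion.
\end{proof}

\section{The image for odd $p$}\label{odd}

Throughout this section $p$ is odd and $L=\cL$. By Lemma~\ref{key} and \eqref{pair},
$A_0\oplus L$ is a closed ring. For $h=g^2/d(g)$ we have
$h^{\pm1}=\tau(g)/2-1\pm\theta(g)$. With Lemma~\ref{alg} this gives
\begin{equation}\label{OJ}
\cO=A_0\oplus L,\qquad \cJ=\fd\oplus[L,L].
\end{equation}
The two meanings of $\fd$ agree, because
$t(abc)-t(acb)=\la\Theta a,[\Theta b,\Theta c]\ra$.

Let $\fr$ be the Jacobson radical of $\cO$. If $\cI\subseteq\fr$ is a closed ideal stable
under the involution, then $\Theta\colon\Gamma(\cI)\to\cI^0$ is a bijection, with inverse
$u\mapsto\sqrt{1+u^2}+u$. For a subgroup $N\subseteq\Gamma(\fr)$ normalized by $G$, let
$\Lambda(N)$ be the additive span of $\Theta(N)$. By Lemma~\ref{key} we have
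$[L,\Lambda(N)]\subseteq\Lambda(N)$. The next lemma adapts Pink's argument.

\begin{lemma}\label{count}
Let $R$ be finite, and let $N\subseteq\Gamma(\fr)$ be a subgroup normalized by $G$ such that
$\Lambda=\Lambda(N)$ is an $A_0$-module. Then $\Lambda(N')=[\Lambda,\Lambda]$. If also
$\Lambda\subseteq[L,L]$, then $\Theta(N)=\Lambda$.
\end{lemma}

\begin{proof}
Put $\Lambda_2=[\Lambda,\Lambda]$. For $w\in N$ we have
$t(w)/2=\sqrt{1+(\Theta w)^2}\in1+\la\Lambda,\Lambda\ra$. For $a,b\in N$ we have
$(a,b)=1+jw$, where $j=[\Theta a,\Theta b]$ and $w=(ba)^{-1}$. So \eqref{prod} and
Lemma~\ref{alg}(2) give
\[ \Theta\big((a,b)\big)\equiv[\Theta a,\Theta b]\pmod{[\Lambda,\Lambda_2]}. \]
By \eqref{prod}, the elements of $N$ that $\Theta$ maps into $\Lambda_2$ form a subgroup.
Hence $\Lambda_2=\Lambda(N')+[\Lambda,\Lambda_2]$. Substitute this equation into itself
repeatedly. Since $[\Lambda,\Lambda(N')]\subseteq\Lambda(N')$ and $\Lambda\subseteq\fr$ is
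nilpotent, we obtain $\Lambda_2=\Lambda(N')$.

If $\Lambda\subseteq[L,L]$, then $\la\Lambda,\Lambda\ra\Lambda\subseteq\Lambda_2$ by
Lemma~\ref{alg}(2). So $\Theta\colon N\to\Lambda/\Lambda_2$ is a homomorphism by
\eqref{prod}. It is surjective because its image generates, and it kills $N'$. As $N$ is a
$p$-group, induction on $\#N$ gives $\#N'=\#\Lambda_2$. Thus $\#N\geq\#\Lambda$, and
$\Theta$ is injective on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The asserted inclusions between closed groups can be checked in finite quotients, so in
proving them we assume that $R$ is finite.

\emph{Suppose that $\rb$ is reducible or dihedral.} The residual image of $H$ is then
abelian, so $\fd\subseteq\m_0$. Elements of $\cJ$ have trace and norm in $\fd$ and are
therefore nilpotent. Thus $H'\subseteq\Gamma(\cJ)\subseteq\Gamma(\fr)$. By
Lemma~\ref{count} and \eqref{OJ}, it suffices to show that $\Lambda(H')=[L,L]$.

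If $\la L,L\ra\subseteq\m_0$, then $\fr=\m_0\oplus L$, and every element of $H$ lies in
$\Gamma(\fr)$ up to sign. The group $N=\{\pm1\}H\cap\Gamma(\fr)$ has $N'=H'$ and
$\Lambda(N)=L$, so Lemma~\ref{count} applies.

Otherwise $\la L,L\ra=A_0$, and $[L,L]=[L,[L,L]]$ by Lemma~\ref{alg}(2). The ideal $\cJ$ is
generated by the $n-1$ with $n\in H'$, and $n-1\in\cO\cdot\Theta n$. So
$[L,L]=A_0\Lambda(H')$ by Lemma~\ref{alg}(1). Since $L$ is an $A_0$-module,
\[ [L,L]=[L,A_0\Lambda(H')]=[L,\Lambda(H')]\subseteq\Lambda(H'). \]

\emph{Suppose that $\rb$ is neither reducible nor dihedral.} By Dickson's classification,
either $\rb$ is exceptional, or its projective image is $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$
with $q\geq7$. In both cases $H$ is residually absolutely irreducible, so $\fd=A_0$.
Quaternion algebras over finite fields split and idempotents lift, so Lemma~\ref{alg}(3)
gives $\cO\cong M_2(A_0)$, whether or not $R$ is finite.

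Put $N=H\cap\Gamma(\m_0\cO)$. By Lemma~\ref{alg}(3), $\Lambda(N)=\fe L$ for some ideal
$\fe$. By Lemma~\ref{count}, $N=\Gamma(\fe\cO)$ and $N'=\Gamma(\fe^2\cO)$. The elements
$h(n-1)$ span $\fe\cO$, so their traces generate $\fe$. The reduction of $L$ is self-dual
and has no $H$-invariants, so by Nakayama's lemma $L$ has no $H$-coinvariants. Nor has
$N/N'\cong L\otimes\fe/\fe^2$. Hence $N\subseteq H'$, which proves (2).

In the remaining case the residual image of $H$ is $\SL_2(\F_q)$ with $q\geq7$, and
$A_0/\m_0=\F_q$. Manoharmayum \cite[Main Theorem]{Man15} shows that, over a complete
noetherian local ring $B$, a closed subgroup of $\GL_2(B)$ with this residual image contains
a conjugate of $\SL_2(W)$, where $W$ is the image of $W(\F_q)$ in $B$. Apply this to $H/N$
and $B=A_0/\fe$. Comparing orders shows that $H/N$ is conjugate to $\SL_2(\F_q)$. Its traces
span $A_0/\fe$, so $\fe=\m_0$. Since $\SL_2(\F_q)$ is perfect,
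$H'=\SL_2(A_0)=\Gamma(\cJ)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
The first claim holds because $\fd\cO\subseteq\cJ$. For the second we may assume
$\fd\neq A_0$, so that $\rb$ is reducible or dihedral. Suppose that
$\Gamma(\fa\cO)\subseteq\Gamma(\cJ)$. Then $\fa\neq A_0$, since $-1\notin\Gamma(\cJ)$.
Applying $\Theta$ gives $\fa L\subseteq[L,L]$, so $\fa\la L,L\ra\subseteq\fd$. If $g$ has
residual projective order greater than $2$, then $\tau(g)(\tau(g)-4)$ is a unit. By
\eqref{pair}, $\la L,L\ra=A_0$.
\end{proof}

\section{Characteristic $2$}\label{char2}

Throughout this section $2A=0$, so that scalars have trace zero. Put $W=R^0/A$, and let
$\phi(g)$ be the action of $\Ad g$ on $W$. By \eqref{Adad} and \eqref{ch},
\begin{equation}\label{phi}
\phi(g)+\phi(g)^{-1}=\tau(g),\qquad\text{equivalently}\qquad
(\phi(g)-1)^2=\tau(g)\phi(g).
\end{equation}
In particular every closed $G$-stable subgroup of $W$ is an $A_0$-module.

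\subsection{Conjugacy classes}
Fix $c\in G$ with $\delta=\tau(c)\in\m$. The map $\kappa(g)=gcg^{-1}-c\in W$ is a cocycle.
The closed span $\cM$ of its values is therefore $G$-stable, hence an $A_0$-module. Let
$N_2$ be the closed normal subgroup of $G$ generated by $c^4$. For $n\geq2$, let $N_{n+1}$
be the closed subgroup generated by the $k^2$ and the $(k,c')$, where $k\in N_n$ and $c'$
is conjugate to $c$. These groups decrease and are normal in $G$. The following statement
implies Theorem~\ref{D}.

\begin{theorem}\label{orbit}
For $n\geq2$, every element of $c+\delta^n\cM\subseteq R/A$ is the image of $kck^{-1}$ for
some $k\in N_n$.
\end{theorem}

\begin{proof}
By compactness we may assume that $R$ is finite, so that $\delta$ is nilpotent. The group
$G$ acts on $c+\cM$ by $c+w\mapsto c+\kappa(g)+\phi(g)w$. Let $\cE$ be the ring of
endomorphisms of $\cM$ spanned by $\phi(G)$, and put
\[ G_n=\{k\in N_n:\kappa(k)\in\delta^n\cM,\ \phi(k)\in1+\delta^{n+1}\cE\}. \]
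This is a subgroup, and $\kappa\colon G_n\to\delta^n\cM/\delta^{n+1}\cM$ is a homomorphism.
We claim that it is surjective.

Put $s=\phi(c)$. By \eqref{phi}, $s^{-1}=s+\delta$ and $s^4=1+\delta^2+\delta^3s$. For
$g\in G$ let $k=(g,c^4)\in N_2$. Then $\phi(k)\in1+\delta^3\cE$. Since $\kappa(c)=0$,
\[ \kappa(k)=\kappa(g)-\phi(gc^4g^{-1})\kappa(g)\equiv\delta^2\kappa(g)\pmod{\delta^3\cM}. \]
This proves the claim for $n=2$.

Next let $k\in G_n$, with $\phi(k)=1+\delta^{n+1}Y$, and put
$k'=(ckc^{-1})(c^{-1}kc)\in N_{n+1}$. Then
\begin{align*}
\kappa(k')&\equiv(s+s^{-1})\kappa(k)=\delta\kappa(k)\pmod{\delta^{2n+1}\cM},\\
\phi(k')&\equiv1+\delta^{n+1}(sYs^{-1}+s^{-1}Ys)=1+\delta^{n+2}(sY+Ys)
\pmod{\delta^{2n+2}\cE}.
\end{align*}
So $k'\in G_{n+1}$, and the claim follows by induction.

By the claim, each point of $c+\delta^n\cM$ is moved into $c+\delta^{n+1}\cM$ by some
element of $G_n$. After finitely many such moves it reaches $c$.
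\end{proof}

\subsection{Analytic quotients}
The next proposition is our bridge to mixed characteristic. As in \cite{Zub87} and
\cite{BZ}, we work with a generic pair. The last step is the familiar comparison between
the growth of $p$-th powers in characteristic $p$ and in characteristic zero.

\begin{proposition}\label{analytic}
Let $g,h\in G$ have norm one, and let $\pi$ be a continuous homomorphism from $G$ to an
analytic group. Then $\pi\big((g^2,h^2)\big)$ has finite order.
\end{proposition}

\begin{proof}
We may assume that $A$ is the completion of the polynomial ring $\F_2[x,y,z]$ at a maximal
ideal, that $R$ is the generic algebra, and that $g,h$ generate $G$ topologically. Indeed,
every other pair is a continuous image of such a pair. Now $A$ is a domain, $A_0$ is the
noetherian ring of squares in $A$, and $R$ is finite over $A_0$.

Choose a positive power $c$ of $(g^2,h^2)$ lying in $1+\m R$. By \eqref{fricke}, $t(c)$ is
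a monic polynomial in $x^2y^2\Delta$ with no constant term. So $\delta=t(c)^2$ is a nonzero
element of $\m$, and $x^2,y^2,\Delta^2$ are units of $A_0[1/\delta]$. We use $\cM$ and
$N_n$ for this $c$.

\emph{Step 1: linear algebra.} In $R[1/\delta]$ put
\[ \tilde g=g/x,\qquad\tilde h=h/y,\qquad\zeta=z/xy,\qquad
j=[\tilde g,\tilde h]=\tilde g+\tilde h+\zeta+1. \]
Let $B$ be the ring $A_0[1/\delta]+A_0[1/\delta]\zeta$, and let $S$ be the $B$-algebra
generated by $\tilde g$ and $\tilde h$. It has basis $1,\tilde g,j,\tilde gj$, and $S^0$
has basis $1,j,\tilde gj$. We have $\tilde g^2=\tilde g+x^{-2}$ and $g^2=1+x^2\tilde g$,
and likewise for $h$. Thus $\tilde g,\tilde h,c\in S^\times$. The ring $Q=R\cap S$ is finite
over $A_0$, hence closed, hence stable under conjugation by $G$, and $S=Q[1/\delta]$. For
$f\in B[\tilde g]$ we have
\begin{equation}\label{moves}
\begin{gathered}
(\Ad g-1)(fj)=x^2\tilde gfj,\qquad(\Ad h-1)j=y^2\tilde hj,\\
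(\tilde g+\tilde h+\zeta+1)j=j^2=\Delta/x^2y^2\in B^\times.
\end{gathered}
\end{equation}

We first show that $\cM[1/\delta]$ contains the image of $S^0$. Put $b=t(c)\in B^\times$.
The element $c+b\tilde g$ has trace zero, and $\phi(g)-1$ sends it to $\kappa(g)$. By
\eqref{phi} it lies in $\cM[1/\delta]$. So does $c+b\tilde h$, and so does their sum, which
is $bj$ modulo scalars. Applying \eqref{moves} yields in turn $b\tilde gj$, $b\tilde hj$,
$b\zeta j$ and $b\zeta\tilde gj$. Together with $bj$, these span $S^0/B$ over
$A_0[1/\delta]$.

Next let $T$ be the sum of the $(\Ad c'-1)S^0$ over all conjugates $c'$ of $c$. It is a
$G$-stable $B$-module, and $T+B=S^0$ by \eqref{phi}. So $T$ contains an element of $j+B$.
By \eqref{moves} it contains $\tilde gj$, $\tilde hj$ and $\tilde g^2j$, hence $j$, hence
the unit $j^2$. Thus $T=S^0$.

Since $Q^0$ is finite over $A_0$, we can fix an integer $a\geq0$ and finitely many
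conjugates $c_i$ of $c$ such that
\begin{equation}\label{bounded}
\delta^aQ^0\ \text{maps into}\ \cM,\qquad
\delta^aQ^0\subseteq\textstyle\sum_i(\Ad c_i-1)Q^0.
\end{equation}

\emph{Step 2: if $n\geq a+2$ and $v\in1+\delta^nQ$, then $(v,c_i)\in N_{n-a}$.} By
conjugation it suffices to treat $c$ itself. We have $vcv^{-1}-c\in\delta^nQ^0$. By
\eqref{bounded} and Theorem~\ref{orbit}, there are $k\in N_{n-a}$ and $\alpha\in A$ with
$kck^{-1}=vcv^{-1}+\alpha$. Taking norms gives $\alpha(\alpha+t(c))=0$. Since
$c^4=1+\delta c^2$, we have $k\in1+\delta R$, so $\alpha\in\delta A$. But
$t(c)\notin\delta A$. Hence $\alpha=0$, and $(v,c)=(k,c)$.

\emph{Step 3: a congruence subgroup.} Let $U_n$ be the group of elements of norm one in
$1+\delta^nQ$. We show that $U_{n+a}\subseteq N_{n-a}$ for $n\geq a+2$. Let
$1+X\in U_{n+a}$. Then $t(X)=d(X)\in\delta^{2(n+a)}Q$. The element $t(c)c\in Q$ has trace
$\delta$, so
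\[ X'=X+\delta^{-1}t(X)t(c)c \]
lies in $\delta^{n+a}Q^0$ and is congruent to $X$ modulo $\delta^{n+a+1}Q$. By
\eqref{bounded}, $X'=\sum_i(\Ad c_i-1)X_i$ with $X_i\in\delta^nQ^0$. The product
$\prod_i(1+X_i,c_i)$ lies in $N_{n-a}$ by Step 2, and it is congruent to $1+X'$ modulo
$\delta^{2n}Q$. Therefore $U_{n+a}\subseteq N_{n-a}U_{n+a+1}$. Iterating and passing to the
limit proves the claim.

\emph{Step 4: growth.} Since $c^2=1+t(c)c$, we have $c^{2^r}\in U_{2^{r-2}}$ for $r\geq2$.
So $c^{2^r}\in N_{2^{r-2}-2a}$ for large $r$. The closed normal subgroup generated by $c$
lies in $1+\m R$ and is pro-$2$. Embed its image under $\pi$ in $\GL_e(\Z_2)$. After
conjugation this image lies in $1+I$, where $I$ consists of the matrices that are strictly
upper triangular modulo $2$. We have $2\in I$ and $I^e\subseteq2M_e(\Z_2)$, and induction
gives $\pi(N_n)\subseteq1+I^{n-1}$. So the $2$-adic valuation of $\pi(c)^{2^r}-1$ grows at
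least exponentially in $r$. For an element of infinite order this valuation is $r+O(1)$.
Hence $\pi(c)$ has finite order.
\end{proof}

\section{The image for $p=2$}\label{two}

In this section we prove parts (1) and (2) of Theorem~\ref{C}. Until the last proof we
assume that $\Pi$ is $2$-finite.

\subsection{Reductions}
The image of $\ker\rb$ is an open pro-$2$ subgroup of $G$, so $G$ has finitely many
topological generators $g_i$. Adjoin square roots of the $d(g_i)$ to $A$, and replace $g_i$
by $g_i/\sqrt{d(g_i)}$. This does not change $A_0$, $H$ or $\cO$. So we may assume that
$d=1$ on $G$. Then $H$ is generated by the squares and is open in $G$, and $G/H'$ is
analytic. We also replace $R$ by the closed span of $G$, and $A$ by $A\cap R$.

By \eqref{ch}, $R$ is spanned by the products $g_{i_1}\cdots g_{i_s}$ with
$i_1<\dots<i_s$ over the closed ring generated by the $t(g_i)$ and $t(g_ig_j)$. So $R$ is
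finite over the noetherian closed ring generated by the $\tau(g_i)$ and $\tau(g_ig_j)$. It
follows that $A_0$ is noetherian and that $R$ and $\cO$ are finite over it. It also follows
that
\begin{equation}\label{fin}
A_0/\big(f(\tau(g)):g\in G\big)\ \text{is finite over $\Z_2$ for every monic $f\in\Z[T]$.}
\end{equation}

Put $C=A_0[1/2]$, $V=\cO[1/2]$ and $L=\cL[1/2]$. Submodules of finite $A_0$-modules are
closed, so the proof of \eqref{OJ} gives
\[ V=C\oplus L,\qquad\cJ[1/2]=\fd\oplus L_2,\qquad\text{where }L_2=[L,L]
\text{ and }\fd=\la L,L_2\ra. \]

A maximal ideal $P$ of $C$ has residue field finite over $\Q_2$. Choosing a point of
$A[1/2]$ above it gives a semisimple representation
$\rho_P\colon G\to\SL_2(\overline\Q_2)$. We have $\fd\subseteq P$ exactly when $\rho_P(H)$
is abelian, that is, when $\rho_P$ is reducible or dihedral. In that case the image of $H'$
in $V/PV$ is unipotent, hence torsion free, and $P$ is not exceptional. Otherwise $V/PV$ is
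a quaternion algebra in which the image of $H$ is isomorphic to $\rho_P(H)$. So $P$ is
exceptional exactly when $\rho_P$ has projective image $A_4$, $S_4$ or $A_5$. By
\eqref{fin} there are finitely many such $P$, and we have seen that
\begin{equation}\label{comax}
\fe C+\fd=C.
\end{equation}

Fix $m\geq2$ so large that $2^m\cO$ and $2^m(\cO/\fe\cJ)$ are torsion free and that
$2^m\cO\cap L\subseteq4\cL$ inside $V$. Put
\[ Z=H'\cap\Gamma(2^m\cO). \]
The main difficulty is to show that $Z$ is large. The next lemma is our only source of
elements of $Z$.

\begin{lemma}\label{star}
Let $Y$ be a closed normal subgroup of $G$ with $G/Y$ analytic. For all $g,h\in G$, some
positive power of $(g^2,h^2)$ lies in $YZ$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y\cap H'$, we may assume that $Y\subseteq H'$. Let $G(2)=G\cap(1+2R)$.
Apply Proposition~\ref{analytic} to $G/G(2)\subseteq(R/2R)^\times$ and its analytic
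quotient $G/YG(2)$. We find that a power of $(g^2,h^2)$ is congruent modulo $Y$ to an
element $w\in G(2)$. Then $w\in H'$. For large $i$ the Artin--Rees lemma gives
$w^{2^i}-1\in\cO\cap2^{i+1}R\subseteq2^m\cO$, so $w^{2^i}\in Z$.
\end{proof}

\subsection{Logarithms}
We recall a standard consequence of the Hausdorff formula.

\begin{lemma}\label{BCH}
Let $M$ be a pro-$2$ Lie algebra whose bracket is $4$ times another continuous Lie bracket.
The Hausdorff series makes $M$ a group, and a closed subgroup whose closed additive span is
$M$ equals $M$.
\end{lemma}

\begin{proof}
The term of degree $n$ in the Hausdorff series becomes $2$-integral after multiplication by
$2^{n-1}$. So the series converges, and the group law on $2^iM$ agrees with addition modulo
$2^{i+1}M$. The subgroup therefore maps onto $M/2M$. Taking $2^i$-th powers shows that its
intersection with $2^iM$ maps onto $2^iM/2^{i+1}M$ for every $i$.
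\end{proof}

The logarithm embeds $\Gamma(2^m\cO)$ in $2^m\cO\cap L$. Let $\Lambda$ be the closed
additive span of $\log Z$. It is $G$-stable, so $[\cL,\Lambda]\subseteq\Lambda$ by
Lemma~\ref{key}. Since $\Lambda\subseteq4\cL$, we get $[\Lambda,\Lambda]\subseteq4\Lambda$.
Lemma~\ref{BCH} now shows that
\begin{equation}\label{logZ}
\log Z=\Lambda.
\end{equation}
We have $\Lambda\subseteq L_2$, because $Z\subseteq1+\cJ$. At an exceptional point every
element of $Z$ has finite order, so its logarithm vanishes there. Thus
$\Lambda\subseteq L_2\cap\fe L$. This intersection is $\fe L_2$, by \eqref{comax} and the
inclusion $\fd L\subseteq L_2$. We prove in two stages that $\Lambda[1/2]=\fe L_2$.

\begin{proposition}\label{span}
We have $C\Lambda=\fe L_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{alg}, the ideal of $V$ generated by $\Lambda$ is
$\cI=\la L,\Lambda\ra\oplus C\Lambda$. We must show that $\fe\cJ$ maps into $\cI$. By
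Krull's intersection theorem, it suffices to show that $\fe\cJ$ vanishes in each nonzero
quotient $V'=V/(\cI+P^nV)$, with $P$ maximal in $C$. This is a finite-dimensional
$\Q_2$-algebra in which $Z$ is trivial. The kernel of $H\to V'^\times$ is normal in $G$
with analytic quotient. By Lemma~\ref{star},
\begin{equation}\label{torsion}
(g^2,h^2)\ \text{has finite order in $V'$ for all $g,h\in G$.}
\end{equation}

Suppose that $\fd\subseteq P$. Then $\cJ$ has nil image in $V'$. The elements in
\eqref{torsion} are unipotent of finite order, hence trivial. So $H$ has abelian image, and
$\cJ$ vanishes in $V'$.

Suppose that $\fd\not\subseteq P$. A finite extension of $\Q_2$ contains only finitely many
numbers $\xi+\xi^{-1}$ with $\xi$ a root of unity. By \eqref{torsion}, the nonconstant
function $t((g^2,h^2))$ takes finitely many values on pairs from $\rho_P(G)$. So
$\rho_P(G)$ is not Zariski dense in $\SL_2$. As $\rho_P$ is neither reducible nor dihedral,
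$P$ is exceptional. It remains to prove that $PV'=0$.

Let $N$ be the intersection of $1+PV'$ with the image of $H$, and suppose that $N\neq1$.
Take $i$ maximal with $N\subseteq1+P^iV'$, and work modulo $P^{i+1}$, with $1+X\in N$ and
$X\neq0$. Then $t(X)=-d(X)=0$. The group $\rho_P(H)$ is binary tetrahedral or binary
icosahedral. Choose $g,h\in H$ whose images under $\rho_P$ have order $3$ and do not
commute. Replacing $g$ by $(1+X)g(1-X)$ fixes $x$ and $y$ and adds $t(X[g,h])$ to $z$. By
\eqref{fricke}, it adds
\[ x^2y^2(2z-xy)\,t(X[g,h]) \]
to the trace of $(g^2,h^2)$. By \eqref{torsion}, the old and new traces are roots of a
separable polynomial over $\Q$. They agree modulo $P$, so they are equal. Modulo $P$ we have
$x=y=-1$, and $z$ is an algebraic integer, so $x^2y^2(2z-xy)$ is a unit. Hence
$t(X[g,h])=0$. The same holds for all $H$-conjugates of $[g,h]$. These span $L/PL$, because
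the adjoint representation of $\rho_P(H)$ is irreducible. By \eqref{i2}, $X=0$, a
contradiction.

So $H$ has finite image in $V'$. Then $V'$ is a quotient of the $\Q_2$-algebra of a finite
group. It is semisimple, so its nilpotent ideal $PV'$ is zero.
\end{proof}

\begin{proposition}\label{lattice}
We have $\Lambda[1/2]=\fe L_2$.
\end{proposition}

\begin{proof}
Put $L_3=[L,L_2]$ and $\ft=\la L,L\ra\supseteq\fd$. By Proposition~\ref{span},
\[ \fe L_3=[L,C\Lambda]=[L,\Lambda]\subseteq\Lambda[1/2]. \]
By Lemma~\ref{alg}(2), $\ft$ kills $L_2/L_3$. So $\fe L_2/\fe L_3=L_2/L_3$ by
\eqref{comax}, and this space is finite-dimensional over $\Q_2$ by \eqref{pair} and
\eqref{fin}. It suffices to show that the image $E$ of $\Lambda[1/2]$ is all of $L_2/L_3$.

Since $H'\subseteq1+\fd+L_2$, formula \eqref{prod} shows that $\Theta\colon H'\to L_2/L_3$
is a continuous $G$-equivariant homomorphism. On $Z$ it agrees with the logarithm: for
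$X\in\Lambda$ we have $\Theta(\exp X)-X\in CX^3$ and $X^2\in\ft$. Apply Lemma~\ref{star} to
the kernel of this homomorphism. We find that $E$ contains
\[ \Theta\big((g^2,h^2)\big)=\tfrac12t(h^2g^2)[\theta(g),\theta(h)]
=\tfrac14t(g^2)t(h^2)[\theta(g),\theta(h)], \]
the equalities holding in $L_2/L_3$. The space $E$ is $G$-stable. On scalar multiples of
$[g,h]$, the operator $\Ad g+\Ad g^{-1}$ is multiplication by $t(g^2)$, and likewise for
$h$. Moreover $t(g^2)^2\equiv4$ modulo $\ft$ by \eqref{pair}. Applying both operators shows
that $[\theta(g),\theta(h)]\in E$. These elements span $L_2/L_3$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{C}(1)]
Let $w\in Z$. Since $\log w\in\fe L_2$, the element $w-1\in2^m\cO$ is torsion in
$\cO/\fe\cJ$. By the choice of $m$ it lies in $\fe\cJ$. This is the second inclusion.

Let $T$ be the trace-zero part of the image of $\fe\cJ$ in $V$. It is compact, and by
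Proposition~\ref{lattice} it is the union of the closed subgroups $T\cap2^{-i}\Lambda$. By
Baire's theorem one of these is open. So $2^kT\subseteq\Lambda$ for some $k\geq m$. If
$w\in\Gamma(2^k\fe\cJ)$, then $\log w\in2^kT$, and $w\in Z$ by \eqref{logZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
First let $g,h$ be the generic pair over $\Z_2[[x,y,z]]$. All traces lie in the maximal
ideal, so $g$ and $h$ generate a pro-$2$ group, and there are no exceptional points. By
part (1) there is $k_0\geq2$ such that $\exp(2^{k_0}[g^2,h^2])\in H'$ for this group.

Now let $G$ be any group with scalar $\rb$. All its traces lie in $\m$, so after rescaling
each pair in $G$ is a specialization of the generic pair. Thus $\exp(2^{k_0}X)\in H'$ for
$X=[\theta(g),\theta(h)]\in R$. By Lemma~\ref{key}, the closed span $M=[\cL,\cL]$ of these
elements is an $A_0$-Lie algebra. Give it the bracket $2^{k_0}[\ ,\ ]$ and the resulting
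group law. Then $X\mapsto\exp(2^{k_0}X)$ is a continuous homomorphism $M\to R^\times$. By
Lemma~\ref{BCH}, the preimage of $H'$ is all of $M$.
\end{proof}

\section{Fullness}\label{fullness}

Write $e$ and $f$ for the upper and lower off-diagonal matrix units.

\begin{proof}[Proof of Corollary~\ref{E}]
View $R$ inside $M_2(\overline K)$. Since $(t,d)$ is not a priori small, $G$ is Zariski
dense in $\PGL_2$. In particular $A_0$ is infinite. If $(t,d)$ is $A_0$-full, then
$(1+b)^2$ is an eigenvalue ratio for infinitely many $b\in A_0$. This proves necessity.
Conversely, let $g\in G$ have eigenvalue ratio $\alpha\in K_0\setminus\{\pm1\}$.

\emph{Suppose that the characteristic is not $2$.} The group $H$ is Zariski dense in
$\SL_2$, so $\fd\neq0$, and $\fe\neq0$ whenever it is defined. By Theorems~\ref{A}
and~\ref{C}, $G$ contains $\Gamma(a\cO)$ for some nonzero $a\in A_0$. By
Lemma~\ref{alg}(3), $K_0\cO$ is a quaternion algebra over $K_0$. It contains $g^2/d(g)$,
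which has distinct eigenvalues $\alpha^{\pm1}\in K_0$, so it splits. After conjugation
$K_0\cO=M_2(K_0)$. Then $\cO\supseteq bM_2(A_0)$ for some nonzero $b\in A_0$, and fullness
follows.

\emph{Suppose that the characteristic is $2$.} We first arrange that $\alpha$ has infinite
order. If it has finite order, then $\tau(g)=\alpha+\alpha^{-1}$ is a unit. An element $g'$
with $\tau(g')\neq0$ has eigenvalue ratio in $K_0$ exactly when $\tau(g')^{-2}=Y^2+Y$ for
some $Y\in K_0$. Every element of $\m_0$ has this form. So every $g'$ close enough to $g$
has eigenvalue ratio in $K_0$. By Zariski density $\tau$ takes infinitely many values on
these $g'$. Only finitely many elements of $A_0$ are algebraic over $\F_2$, so some such
$g'$ has an eigenvalue ratio of infinite order.

Replace $G$ by $A^\times G$, which has the same derived group and the same $A_0$. In a
suitable basis, a power of $g^2/d(g)$ has the form
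$c=\operatorname{diag}(\lambda,\lambda^{-1})$, with $\lambda\in K_0$ and
$0\neq t(c)\in\m$. Consider the $K_0$-span of the image of $\cM$ in
$\overline Ke\oplus\overline Kf$, the matrices of trace zero modulo scalars. It is stable
under $c$, so it has the form $V^+e\oplus V^-f$.

Choose $\gamma\in G$ with no zero entry, and write it as a scalar multiple of
$\left(\begin{smallmatrix}q&r\\u&v\end{smallmatrix}\right)\in\SL_2(\overline K)$. The upper
right entry of $\gamma c\gamma^{-1}$ is $t(c)qr$, so $qr\in V^+$. The lower left entry of
$\gamma e\gamma^{-1}$ is $u^2$, so $qru^2\in V^-$. From $\tau(\gamma)=q^2+v^2$ and
$\tau(\gamma c)=\lambda^2q^2+\lambda^{-2}v^2$ we get $q^2,v^2\in K_0$. Hence
\[ qr\cdot qru^2=q^2(1+q^2v^2)\in K_0^\times. \]
After a diagonal conjugation, both $V^+$ and $V^-$ therefore contain $K_0$. So the image of
$\delta^2\cM$ contains $\fa e$ and $\fa f$ for some nonzero ideal $\fa$ of $A_0$.

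Let $b\in\fa$. By Theorem~\ref{D}, some conjugate of $c$ equals $c+be$ plus a scalar. Taking
norms shows that the scalar is $0$ or $t(c)$, so this conjugate is $(c+be)^{\pm1}$. Thus
$c+be\in G$, and likewise $c+bf\in G$. Taking commutators with $c$ shows that $G'$ contains
$1+b_0A_0e$ and $1+b_0A_0f$ for some nonzero $b_0\in\m_0$. By Gaussian elimination, the
group these generate contains the congruence subgroup of $\SL_2(A_0)$ of level $b_0^2$.
\end{proof}

\section{Optimality at $2$}\label{optimal}

Let $\omega$ be a primitive seventh root of unity, and put $B=\Z_2[\omega]$ and
$A=B[[X_1,\dots,X_r]]$ with $r$ odd. Let $\Pi=G\subseteq\SL_2(A)$ be the closed subgroup
generated by $s=\operatorname{diag}(\omega,\omega^{-1})$ and the matrices $1+X_ie$ and
$1+X_if$. It is $2$-finite, and $\rb$ is regular.

Conjugation by $s$ shows that $G$ contains $1+BX_ie$ and $1+BX_if$. Taking commutators with
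$s\in H$ is a bijection on each of these groups, so they lie in $H$, and then in $H'$.
Hence $\cJ$ contains $X_ie$ and $X_if$, and with them $X_1\cdots X_re$. Unipotent elements
of finite order are trivial in characteristic zero, so there are no exceptional points.

Let $\eta=\operatorname{diag}(1,0)$. The module $M_2(A)/A$ has basis $\eta,e,f$, with
$[e,f]=2\eta$, and
\begin{equation}\label{eta}
\Ad(1+be)\,\eta=\eta-be.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}(3)]
Work modulo the $X_i^2$. For $S\subseteq\{1,\dots,r\}$ write $X_S=\prod_{i\in S}X_i$, and
put
\[ T_0=\bigoplus_{\#S\ \mathrm{even}}2^{\#S/2}BX_S,\qquad
T_1=\bigoplus_{\#S\ \mathrm{odd}}2^{(\#S-1)/2}BX_S. \]
Then $X_iT_0\subseteq T_1$ and $2X_iT_1\subseteq T_0$. So $T_0\eta\oplus T_1e\oplus T_1f$
is stable under the generators of $G$, hence under $G$. By \eqref{eta}, $1+be\in G$ implies
$b\in T_1$. Therefore the element $1+2^kX_1\cdots X_re$ of $\Gamma(2^k\cJ)$ lies outside
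$G$ whenever $k<(r-1)/2$.
\end{proof}

\begin{example}\label{mixed}
Take $r=3$ and reduce $G$ modulo $2$. Put $T_0=\F_8[[X_1^2,X_2^2,X_3^2]]\supseteq A_0$ and
$T_1=\sum_iT_0X_i$. Again $T_0\eta\oplus T_1e\oplus T_1f$ is stable under the generators.
By \eqref{eta}, $1+aX_1X_2X_3e\notin G$ for every nonzero $a\in A_0$. So $G$ contains no
$\Gamma(\fa\cO)$ with $\fa$ a nonzero ideal of $A_0$, although it is $A_0$-full by
Corollary~\ref{E}. This group is modelled on the nonstandard pseudo-reductive groups of
rank one in characteristic $2$ \cite{CP}.
\end{example}

\end{document}
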